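\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{T:main}}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}

\title{\textbf{Recurrent geodesics and mapping class groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Kent, C. Leininger, and S. Schleimer proved that a finitely generated purely pseudo-Anosov group of point--pushing mapping classes is convex cocompact. We give a short proof, for closed and punctured surfaces alike, in which the structure theory of geodesic laminations is replaced by two elementary lemmas on close returns of a geodesic.
\end{abstract}

\section{Introduction}

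Throughout, $S$ is a connected orientable surface of finite type that contains an essential simple closed curve and has negative Euler characteristic. Equivalently, its complexity $\xi(S)=3\,\mathrm{genus}(S)-3+\#\{\text{punctures}\}$ is positive. Dragging a marked point $z$ around loops embeds $\pi_1(S,z)$ in the mapping class group of $(S,z)$, as the kernel in J. Birman's sequence \cite{Bir}
\[
1\to\pi_1(S,z)\to\Mod(S,z)\to\Mod(S)\to1 .
\]
We give a new proof of the main theorem of \cite{KLS}.

\begin{maintheorem}[Kent--Leininger--Schleimer]
Every finitely generated subgroup of $\pi_1(S,z)$ whose nontrivial elements are pseudo-Anosov in $\Mod(S,z)$ is convex cocompact.
\end{maintheorem}

Convex cocompactness is meant in the sense of B. Farb and L. Mosher \cite{FM}, so the conclusion is that an orbit in Teichm\"uller space is quasiconvex. The theorem has been extended to fibered $3$--manifold groups by S. Dowdall, Kent, and Leininger \cite{DKL} and by Leininger and J. Russell \cite{LR}. Both extensions quote \cite{KLS} for subgroups of the fiber group.

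The difficulty is to show that the convex hull of such a group $G$ in the hyperbolic plane has uniformly bounded overlap with the regions cut out by the lifts of a simple closed geodesic. In \cite[\S5]{KLS} this is done by passing to limiting laminations in $S$ and in the convex core of $G$, extracting minimal components, showing that the immersion of the core carries one supporting subsurface onto the other, and then bounding complementary disks. Related statements about leaves of laminations lie behind the theorem of G. P. Scott and G. A. Swarup \cite{SS}, and can be obtained from subgroup separability, as M. Mitra explains in \cite{Mit}.

We use two observations instead.
\begin{itemize}
\item A recurrent geodesic that is a limit of geodesics in such regions is moved arbitrarily little by nontrivial \emph{nonfilling} elements (Lemma \ref{L:closing}).
\item An element that moves a given geodesic in the hull of $G$ sufficiently little has a power in $G$, because it permutes the finitely many translates of the hull containing that geodesic (Lemma \ref{L:power}).
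\end{itemize}
If the overlaps were unbounded, both would apply to one geodesic, and $G$ would contain a nontrivial reducible element. No laminations, supporting subsurfaces, or separability theorems are needed.

The passage from bounded overlap to convex cocompactness follows the plan of \cite{KLS}. We use the same curve complex criterion (Theorem \ref{T:criterion}), the same groups $\Gamma(u)$, and their idea of projecting a chain of geodesics into the hull. Our chain has its corners at infinity, which removes the need to attach hulls and horoballs to the simplices of the curve complex. No result of \cite{KLS} is assumed.

The two observations also have ancestors. Closing up a simple geodesic at its first return to a transversal is classical. Counting the translates of a hull that meet a ball is the device used by R. Gitik, Mitra, E. Rips, and M. Sageev to bound the width of a quasiconvex subgroup \cite{GMRS}. Returns act as permutations of a finite set in a similar way in the theory of codes and automata; see \cite{BDPRR}.

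\section{Definitions and conventions}

Give $S$ a complete hyperbolic metric of finite area, with universal covering $p\colon\HH\to S$. Choose a lift $\tilde z$ of $z$, and use it to identify $\pi=\pi_1(S,z)$ with the deck group. This group is torsion free.

\subsection{Curves and mapping classes}\label{S:curves}

A simple closed curve is \textbf{essential} if it bounds neither a disk nor a once--punctured disk. The vertices of the \textbf{curve graph} $\C$ are the isotopy classes of essential simple closed curves in $S\setminus\{z\}$, two being adjacent when they have disjoint representatives. This graph is connected, and we write $d_\C$ for its path metric. The following criterion is due to Kent and Leininger \cite[Theorem 1.3]{KL} and to U. Hamenst\"adt \cite{Ham}.

\begin{theorem}\label{T:criterion}
A finitely generated subgroup of $\Mod(S,z)$ is convex cocompact if and only if an orbit map to $\C$ is a quasiisometric embedding.
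\end{theorem}

As a mapping class, $a\in\pi$ can be supported in any neighborhood of a loop representing $a$. We choose the direction of dragging so that it induces the automorphism $b\mapsto aba^{-1}$ of $\pi$.

Call $a\in\pi$ \textbf{nonfilling} if some loop in its free homotopy class misses an essential simple closed curve of $S$. Parabolic elements and classes of simple loops are nonfilling, and so are all powers of a nonfilling element.

\emph{A nonfilling element is not pseudo-Anosov.} Indeed, move the loop and the curve by an isotopy of $S$ until the loop passes through $z$. The loop then represents a conjugate of $a$, and this conjugate fixes the curve. This is the easy half of a theorem of I. Kra \cite{Kra}, whose other half we do not use.

\subsection{Lines and regions}

A \textbf{line} is a complete geodesic in $\HH$. We topologize the set of lines by their endpoints in $\partial\HH$. Equivalently, lines converge when suitable unit tangent vectors do. Two lines \textbf{cross} if they meet transversely, and a line is \textbf{simple} if it crosses none of its $\pi$--translates. Crossing is an open condition, so the nonsimple lines form an open set.

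A \textbf{region} is the closure in $\HH$ of a component of $\HH\setminus p^{-1}(v)$, where $v$ is any simple closed geodesic in $S$. Regions are convex, and distinct regions for the same $v$ lie on opposite sides of some lift of $v$. An element $a\in\pi$ preserving a region is nonfilling, since the segment from an interior point $y$ to $ay$ projects to a loop missing $v$. Put
\[
\N=\text{the closure of the set of lines that lie in some region.}
\]
This set is $\pi$--invariant.

A line $\ell$ is \textbf{recurrent} if, for some unit speed parametrization, there are $t_n\to\infty$ and $a_n\in\pi$ with $a_n\ell'(t_n)\to\ell'(0)$. In that case $a_n\ell\to\ell$, and $a_n\ne1$ for large $n$. We use G. D. Birkhoff's recurrence theorem in the following form: \emph{a nonempty compact subset of $T^1S$ invariant under the geodesic flow contains the image of a vector tangent to a recurrent line.} (Take any vector in a minimal nonempty closed invariant subset. Its forward limit set is that whole subset.)

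\section{From curves to points at infinity}

For a vertex $u$ of $\C$, let $\Gamma(u)<\pi$ consist of the classes of loops at $z$ that miss $u$. This subgroup is unchanged by isotopies fixing $z$. Let $F(u)\subset\partial\HH$ be the set of fixed points of its nontrivial elements. For $a\in\pi$ we have $\Gamma(au)=a\Gamma(u)a^{-1}$, and hence
\begin{equation}\label{E:equivariant}
F(au)=aF(u).
\end{equation}

\begin{lemma}\label{L:ideal}
Let $u$ and $u'$ be vertices of $\C$.
\begin{enumerate}
\item[(i)] If $u$ and $u'$ are adjacent, then $F(u)\cap F(u')\neq\emptyset$.
\item[(ii)] A line with both endpoints in $F(u)$ lies in a region.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Make $u$ and $u'$ disjoint. Travel from $z$ until just before first meeting one of them, go once around parallel to that curve, and return the same way. This loop misses both curves. It is nontrivial in $\pi$, because a curve bounding a disk in $S$ is not essential in $S\setminus\{z\}$. Its fixed points at infinity lie in $F(u)\cap F(u')$.

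(ii) If $u$ bounds a once--punctured disk in $S$, then that disk contains $z$. So $\Gamma(u)$ is cyclic and parabolic, $F(u)$ is one point, and there is nothing to prove.

Otherwise an isotopy of $S$ carries $u$ to a simple closed geodesic. Its lift starting at the identity commutes with $\pi$. Since $\Gamma(u)$ preserves the component of $\HH\setminus p^{-1}(u)$ containing $\tilde z$, it therefore preserves a region $R$. Every point of $F(u)$ is then a limit of points of $R$, and $R$ is closed and convex.
\end{proof}

\section{A closing lemma}

\begin{lemma}\label{L:closing}
If $\ell\in\N$ is recurrent and $U$ is a neighborhood of $\ell$, then $a\ell\in U$ for some nontrivial nonfilling $a\in\pi$.
\end{lemma}

\begin{proof}
Suppose first that $\ell$ is simple. Let $\tau$ be a compact geodesic segment perpendicular to $\ell$ and centered at $\ell(0)$. Take it so short that it embeds in $S$, and that every line meeting $\tau$ without crossing $\ell$ belongs to $U$. This is possible by compactness, as the only line through $\ell(0)$ that does not cross $\ell$ is $\ell$ itself.

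By recurrence there is a first time $t>0$ at which $p(\ell(t))\in p(\tau)$. Choose $a\in\pi$ with $a\ell(t)\in\tau$. Then $a\ell\in U$ by the choice of $\tau$, and $a\neq1$ because $\ell$ meets $\tau$ only once. Follow $\ell$ from $\ell(0)$ to $\ell(t)$, and then follow $a^{-1}\tau$ to $a^{-1}\ell(0)$. Since $\ell$ is simple and $t$ is the first return, this path projects to a simple loop. Thus $a$ is nonfilling.

Now suppose that $\ell$ is not simple. After shrinking $U$, we may assume that it contains no simple line, and that it consists of all lines from $I$ to $J$, where $I$ and $J$ are disjoint open arcs of $\partial\HH$. By recurrence, $a\ell\in U$ for some $a\ne1$. Since $\ell\in\N$, its neighborhood $U\cap a^{-1}U$ contains a line $m$ lying in a region $R$.

If $aR\neq R$, then $m$ and $am$ lie in opposite closed half--planes bounded by a lift $w$ of a simple closed geodesic. The arc $I$ contains an endpoint of $m$ and an endpoint of $am$, so it contains an endpoint of $w$. The same holds for $J$. This puts the simple line $w$ in $U$, which is impossible. Hence $aR=R$, and $a$ is nonfilling.
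\end{proof}

\section{Purely pseudo-Anosov subgroups}\label{S:pA}

Fix a nontrivial finitely generated subgroup $G<\pi$ whose nontrivial elements are all pseudo-Anosov. By \S\ref{S:curves}, none of these elements is nonfilling, and in particular none is parabolic. A nontrivial, finitely generated, torsion free Fuchsian group without parabolics acts cocompactly on the convex hull of its limit set (see \cite[Theorem 10.1.2]{Bea}). Let $H$ be the closed $r$--neighborhood of this hull, for any fixed $r\ge0$. Then $H$ is closed and convex, and $H=GK$ for some compact set $K$.

\begin{lemma}\label{L:power}
Each line $\ell\subset H$ has a neighborhood $U$ such that every $a\in\pi$ with $a\ell\in U$ has a positive power in $G$.
\end{lemma}

\begin{proof}
For a line $m$, put
\[
P(m)=\{\,bG\in\pi/G \mid m\subset bH\,\}.
\]
Let $B$ be an open ball meeting $\ell$. There are only finitely many cosets $bG$ for which $bH$ meets $B$, since each contains one of the finitely many $c\in\pi$ for which $cK$ meets $B$. In particular, $P(\ell)$ is finite.

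Among the finitely many closed sets $bH$ that meet $B$, consider those not containing $\ell$. The lines that meet $B$ and lie in none of these sets form a neighborhood $U$ of $\ell$, and $P(m)\subseteq P(\ell)$ for all $m\in U$. So $a\ell\in U$ implies
\[
aP(\ell)=P(a\ell)\subseteq P(\ell).
\]
Thus $a$ permutes the finite set $P(\ell)$. That set contains the coset $G$, so $a^kG=G$ for some $k\geq1$.
\end{proof}

\begin{proposition}\label{P:noline}
No line of $\N$ lies in $H$.
\end{proposition}

\begin{proof}
The unit vectors tangent to such lines form a closed set, invariant under $G$ and under the geodesic flow. Its image in $T^1S$ is compact, because $H/G$ is. If the set is nonempty, Birkhoff's theorem gives a recurrent line $\ell\in\N$ lying in $H$. Lemmas \ref{L:power} and \ref{L:closing} then give a nonfilling $a\ne1$ with $a^k\in G$ for some $k\geq1$. But $a^k$ is nontrivial and nonfilling, a contradiction.
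\end{proof}

For a compact geodesic segment $\sigma$, let $\rho_\sigma\colon\HH\to\sigma$ be the nearest point projection. Its fibers over interior points of $\sigma$ are the perpendicular lines, and it extends continuously to $\HH\cup\partial\HH$.

\begin{proposition}\label{P:bound}
There is a $D>0$ such that $\rho_\sigma(m)$ has length at most $D$ for every compact geodesic segment $\sigma\subset H$ and every $m\in\N$.
\end{proposition}

\begin{proof}
Otherwise, for each $n$ there are a segment $\sigma_n\subset H$ of length $n$ and a line $m_n\in\N$ crossing the perpendiculars to $\sigma_n$ at both of its ends. Translate by $G$ so that the midpoint of $\sigma_n$ is in $K$. Along a subsequence, the $\sigma_n$ converge to a line $\ell\subset H$. The half--planes beyond the two perpendiculars shrink to the two endpoints of $\ell$, and $m_n$ has one end in each. So $m_n\to\ell$ and $\ell\in\N$, contrary to Proposition \ref{P:noline}.
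\end{proof}

\section{Convex cocompactness}

\begin{theorem}[Kent--Leininger--Schleimer]\label{T:main}
Suppose that $\xi(S)\geq1$. Every finitely generated subgroup $G<\pi_1(S,z)$ whose nontrivial elements are pseudo-Anosov in $\Mod(S,z)$ is convex cocompact.
\end{theorem}

\begin{proof}
We may assume that $G$ is nontrivial. Choose a vertex $u$ of $\C$ that is essential in $S$. A loop running parallel to $u$ gives a hyperbolic element of $\Gamma(u)$. Let $m$ be its axis, let $\eta_0\in F(u)$ be an endpoint of $m$, and fix $x\in m$. By Lemma \ref{L:ideal}(ii), $m\in\N$. In \S\ref{S:pA}, take $r$ large enough that $x\in H$, and let $D$ be given by Proposition \ref{P:bound}.

Given $g\in G$, let $u=u_0,\dots,u_n=gu$ be a shortest path in $\C$. By Lemma \ref{L:ideal}(i) we can choose
\[
\eta_i\in F(u_{i-1})\cap F(u_i)\qquad(1\le i\le n).
\]
Put $\eta_{n+1}=g\eta_0$, which belongs to $F(u_n)$ by \eqref{E:equivariant}. In the sequence
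\[
x,\ \eta_0,\ \eta_1,\ \dots,\ \eta_{n+1},\ gx,
\]
any two consecutive points are equal or lie in the closure of one line of $\N$. For the first and last pairs, the lines are $m$ and $gm$. For the others, apply Lemma \ref{L:ideal}(ii) to $\eta_i,\eta_{i+1}\in F(u_i)$.

Project this sequence to the segment $[x,gx]\subset H$. The points $x$ and $gx$ stay fixed, and consecutive images are at most $D$ apart by Proposition \ref{P:bound}. Therefore
\[
d_\HH(x,gx)\le D\,\bigl(d_\C(u,gu)+3\bigr).
\]

The group $G$ acts properly and cocompactly on the convex set $H$, so $g\mapsto gx$ is a quasiisometry from $G$ to $H$ by the \v{S}varc--Milnor lemma \cite[I.8.19]{BH}. Thus $d_\C(u,gu)$ is bounded below by an increasing affine function of the word length of $g$. The triangle inequality gives a linear upper bound. So $g\mapsto gu$ is a quasiisometric embedding, and $G$ is convex cocompact by Theorem \ref{T:criterion}.
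\end{proof}

\end{document}
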